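\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cw}{\mathrm{cw}}
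\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title{A short proof of the classification of infinitesimal adjustments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludewig and Waldorf proved that a central crossed module of Lie algebras has an infinitesimal adjustment precisely when its Kassel--Loday class comes from an invariant symmetric bilinear form. They also classified these adjustments and transported them along weak equivalences. We give a short, self-contained proof of their theorem, in the same locally convex generality. Restriction to a section identifies adjustments with the primitives of the Kassel--Loday cocycle under the Leibniz differential. Transport along a weak equivalence is given by one symmetric equation, which splits the bracket of a butterfly into the adjustments of its two sides.
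\end{abstract}

\tableofcontents

\section{Introduction}

In higher gauge theory, the structure group of a bundle is replaced by a Lie 2-group, usually presented as a crossed module. Connections that are not fake-flat require an additional datum on this crossed module, an \emph{adjustment}. The idea goes back to Sati, Schreiber, and Stasheff \cite{SSS}, and was developed by S\"amann with Schmidt, Kim, Rist, and Wolf \cite{SS,KS,RSW}. For central crossed modules, Tellez-Dominguez \cite{TD} related adjustments to connections on multiplicative gerbes and to invariant pairings. Recent applications can be found in \cite{Kim,Wal}.

Ludewig and Waldorf \cite{LW} reduced the study of adjustments, under connectedness assumptions, to a problem about Lie algebras, and their main theorem solves that problem. The purpose of this article is to give a simpler proof of this theorem.

To state it, let $\fG=(\fh\xrightarrow{t}\fg)$ be a central crossed module of Lie algebras. We put $\fa:=\ker t$ and $\ff:=\fg/t\fh$, with projection $p:\fg\to\ff$. A \emph{section} is a linear right inverse $s$ of $p$. For a bilinear map $b$ on a Lie algebra $\fl$ with values in a vector space $V$, we write
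\begin{equation}\label{eq:D}
Db(x,y,z):=b(x,[y,z])-b(y,[x,z])-b([x,y],z),
\end{equation}
and we denote the kernel of $D$ by $T(\fl,V)$. An infinitesimal adjustment is an element of $T(\fg,\fh)$ with prescribed values whenever one argument lies in $t\fh$; see Definition~\ref{def:adj}. Infinitesimal adjustments form a set $\Adj(\fG)$, and those adapted to $s$ form a subset $\Adj^s(\fG)$. Finally, $\KL(\fG)\in H^3(\ff,\fa)$ is the Kassel--Loday class, and the Chern--Weil homomorphism sends an invariant symmetric form $B\in\Sym^2(\ff,\fa)^{\ad}$ to the 3-cocycle $\cw(B)(x,y,z):=B(x,[y,z])$.

\begin{theorem}[{\cite[Thm.~1.2]{LW}}]\label{thm:main}
For every central crossed module $\fG$ of Lie algebras and every section $s$, the following hold.
\begin{enumerate}[(1)]
\item These three conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Adj(\fG)\neq\emptyset$;
\item $\Adj^s(\fG)\neq\emptyset$;
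\item $\KL(\fG)=[\cw(B)]$ for some $B\in\Sym^2(\ff,\fa)^{\ad}$.
\end{enumerate}
\item When non-empty, $\Adj(\fG)$ and $\Adj^s(\fG)$ are affine spaces over $T(\ff,\fh)$ and $T(\ff,\fa)$, respectively.
\item The symmetric part of $\eta\in\Adj^s(\fG)$ equals $-p^*B$ for a unique $B\in\Sym^2(\ff,\fa)^{\ad}$. This defines a canonical map
\[
\KL^{\mathrm{adj}}:\Adj^s(\fG)\to\Sym^2(\ff,\fa)^{\ad}.
\]
Its fibre over $B$ is non-empty if and only if $[\cw(B)]=\KL(\fG)$, and it is then an affine space over the space $\Alt^2_{\mathrm{cl}}(\ff,\fa)$ of 2-cocycles.
\item If $\fG'$ is weakly equivalent to $\fG$ and $s'$ is any section of $\fG'$, then $\Adj^s(\fG)$ and $\Adj^{s'}(\fG')$ are in bijection.
\end{enumerate}
\end{theorem}

Our proof consists of two statements. The first is Proposition~\ref{prop:equation}: if $C$ is the usual cocycle representing $\KL(\fG)$, then restriction along $s$ gives bijections
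\begin{equation}\label{eq:intro1}
\Adj(\fG)\cong\{b\in\Bil(\ff,\fh)\mid Db=C\},\qquad
\Adj^s(\fG)\cong\{b\in\Bil(\ff,\fa)\mid Db=C\}.
\end{equation}
On alternating forms $D$ is the Chevalley--Eilenberg differential, and on invariant symmetric forms it is $\cw$. Parts (1)--(3) can therefore be read off from the linear equation $Db=C$.

The second is Proposition~\ref{prop:butterfly}. A weak equivalence between $\fG_1$ and $\fG_2$ is a Lie algebra $\fk$, a \emph{butterfly}, with maps $i_n:\fh_n\to\fk$ and $r_n:\fk\to\fg_n$. Adapted adjustments on the two sides correspond to each other through the equation
\begin{equation}\label{eq:intro2}
i_1\eta_1(r_1K,r_1L)+i_2\eta_2(r_2K,r_2L)=\rho[K,L]\qquad(K,L\in\fk),
\end{equation}
where $\rho$ is a projection onto $i_1\fh_1+i_2\fh_2$. This gives part (4). The reason it works is that $D$ annihilates the right-hand side, by the Jacobi identity.

Let us compare this with \cite{LW}, which contains the only earlier proof that we know. From there we keep two ideas: to compare an adjustment with an alternating reference form $\omega$, and to separate symmetric from alternating parts. In \cite[\S3.1]{LW}, the properties of $\omega$ come from a term-by-term expansion of its coboundary and a comparison of half splittings. Here they follow from the Jacobi identity and the fact that $\fh$ is a $\fg$-module. The bijections \eqref{eq:intro1} then treat existence, necessity, and classification at once. The largest saving is in part (4). In \cite[\S3.2, \S4.3, App.~A]{LW}, a butterfly is encoded by cocycle data, neat sections are introduced, and a correction cochain comparing the two Kassel--Loday cocycles is constructed. Equation \eqref{eq:intro2} needs none of this, and does not involve the Kassel--Loday class at all.

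The operator $D$ is a differential in the Leibniz complex of Loday and Pirashvili \cite{LP}. Lemma~\ref{lem:D}, which relates it to $\cw$, is not new: it is the elementary content of the first terms of Pirashvili's exact sequence \cite{Pir}, and variants appear in \cite[Prop.~7.2]{NW} and \cite[Lemma~4.1]{LW}. A related mechanism underlies Roytenberg's hemistrict model of the string Lie 2-algebra \cite{Roy}, and the link between weak Lie 2-algebras and adjustments is discussed in \cite{BKS}. We prove the lemma below; no result of \cite{LW} is used in our proof. The integration theorem and the categorical refinements of \cite{LW} are separate results, which we do not revisit.

In Section~\ref{sec:example}, which is not needed for Theorem~\ref{thm:main}, we answer a question from \cite[\S6.1]{LW}: a finite-dimensional crossed module with non-zero Kassel--Loday class can have an infinitesimal adjustment.

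\section{Adjustments}

We record the properties of $D$ that we need, and recall the definition of infinitesimal adjustments.

All vector spaces are real and locally convex, and all linear and multilinear maps are continuous. Exact sequences are understood to be topologically split, which is automatic in finite dimensions. This is the setting of \cite{LW}, where it enters as smooth separability of crossed modules and through the choice of sections and retractions in butterflies.

\subsection{The Leibniz differential}

Let $\fl$ be a Lie algebra and $V$ a vector space. We write $\Bil(\fl,V)$ for the bilinear maps $\fl\times\fl\to V$, and $(\Alt^*(\fl,V),\delta)$ for the Chevalley--Eilenberg complex with trivial coefficients. On 2-cochains,
\[
\delta\xi(x,y,z)=\cyc\xi(x,[y,z]),
\]
where the sum runs over the cyclic permutations of $(x,y,z)$. A symmetric form $B$ is \emph{invariant} if $B([x,y],z)+B(y,[x,z])=0$ for all $x,y,z$. In this case $\cw(B)$ is the classical 3-cocycle of Koszul \cite{Kos}.

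The operator $D$ of \eqref{eq:D} commutes with pullback along Lie algebra homomorphisms, and with composition with linear maps on $V$. The Jacobi identity says that
\begin{equation}\label{eq:jacobi}
D(\phi\circ[\cdot,\cdot])=0\qquad\text{for every linear map }\phi:\fl\to V.
\end{equation}

\begin{lemma}\label{lem:D}
Let $b=\xi+B\in\Bil(\fl,V)$, with $\xi$ alternating and $B$ symmetric. Then $Db$ is alternating if and only if $B$ is invariant, and in that case $Db=\delta\xi+\cw(B)$.
\end{lemma}

\begin{proof}
Comparing the formulas gives $D\xi=\delta\xi$, which is alternating. The form $DB$ is skew in its first two arguments. Hence it is alternating if and only if
\[
DB(x,y,y)=-2B([x,y],y)
\]
vanishes identically. Polarized in $y$, this is the invariance of $B$. For invariant $B$, the last two terms of \eqref{eq:D} cancel, so that $DB=\cw(B)$.
\end{proof}

\subsection{Infinitesimal adjustments}

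A \emph{crossed module} $\fG$ consists of a Lie algebra homomorphism $t:\fh\to\fg$ and an action $(X,v)\mapsto X\cdot v$ of $\fg$ on $\fh$ by derivations, such that
\[
t(X\cdot v)=[X,tv]\qquad\text{and}\qquad tv\cdot w=[v,w].
\]
The second identity shows that $\fa=\ker t$ lies in the centre of $\fh$. The crossed module is \emph{central} if $\fg\cdot\fa=0$. By our convention, the exact sequence
\[
0\longrightarrow\fa\longrightarrow\fh\xrightarrow{\ t\ }\fg\xrightarrow{\ p\ }\ff\longrightarrow0
\]
splits topologically. Thus sections exist, $t:\fh\to t\fh$ has a linear right inverse, and there is a linear map $j:\fh\to\fa$ with $j|_{\fa}=\id$.

\begin{definition}[{\cite[\S2.2]{LW}}]\label{def:adj}
An \emph{infinitesimal adjustment} on a central crossed module $\fG$ is a map $\eta\in\Bil(\fg,\fh)$ such that
\begin{gather}
D\eta=0,\tag{A1}\label{A1}\\
\eta(X,tv)=X\cdot v=-\eta(tv,X)\tag{A2}\label{A2}
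\end{gather}
for all $X\in\fg$ and $v\in\fh$. It is \emph{adapted} to a section $s$ if, for all $X,Y\in\fg$,
\begin{equation}
t\eta(X,Y)=(\id-sp)[X,Y].\tag{A3}\label{A3}
\end{equation}
\end{definition}

We will repeatedly use the following: a multilinear form $\beta$ on $\fg$ that vanishes whenever one of its arguments lies in $t\fh=\ker p$ satisfies $\beta=p^*s^*\beta$. We then say that $\beta$ \emph{descends} to $\ff$.

\section{Classification of adjustments}

In Section~\ref{sec:KL} we recall the Kassel--Loday cocycle and write it as a coboundary on $\fg$. Section~\ref{sec:existence} contains the proof of parts (1)--(3) of Theorem~\ref{thm:main}. Part (4) is proved in Section~\ref{sec:butterflies}, independently of the other parts.

\subsection{The Kassel--Loday class}\label{sec:KL}

Let $\fG$ be a central crossed module with a section $s$. Since $[sx,sy]-s[x,y]$ lies in $\ker p=t\fh$, we can choose $\sigma\in\Alt^2(\ff,\fh)$ with
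\[
[sx,sy]=s[x,y]+t\sigma(x,y).
\]
The \emph{Kassel--Loday cocycle} of $(s,\sigma)$ is the alternating form
\begin{equation}\label{eq:C}
C(x,y,z):=\cyc\bigl(sx\cdot\sigma(y,z)+\sigma(x,[y,z])\bigr);
\end{equation}
see \cite{KL,Wag}. We extend $\sigma$ to $\fg=s\ff\oplus t\fh$ in the only way compatible with \eqref{A2}:
\begin{equation}\label{eq:omega}
\omega(sx+tv,\,sy+tw):=\sigma(x,y)+sx\cdot w-sy\cdot v+[v,w].
\end{equation}

\begin{lemma}\label{lem:omega}
Formula \eqref{eq:omega} defines an element $\omega\in\Alt^2(\fg,\fh)$ that satisfies \eqref{A2}, \eqref{A3}, and
\[
D\omega=\delta\omega=p^*C.
\]
Moreover, $C$ is $\fa$-valued and closed, and its class $\KL(\fG):=[C]\in H^3(\ff,\fa)$ does not depend on $(s,\sigma)$.
\end{lemma}

\begin{proof}
Write $X=sx+tv$ and $Y=sy+tw$. The elements $v$ and $w$ can be chosen to depend linearly and continuously on $X$ and $Y$. They are unique up to $\fa$, which does not affect \eqref{eq:omega} because $\fg\cdot\fa=0$ and $[\fh,\fa]=0$. So $\omega$ is well-defined and continuous, and it is visibly alternating. For $y=0$ we get $\omega(X,tw)=sx\cdot w+tv\cdot w=X\cdot w$, which gives \eqref{A2}. Applying $t$ to \eqref{eq:omega} gives \eqref{A3}:
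\[
t\omega(X,Y)=[sx,sy]-s[x,y]+[sx,tw]+[tv,sy]+[tv,tw]=[X,Y]-sp[X,Y].
\]
By \eqref{A2}, and because $\fh$ is a $\fg$-module,
\[
D\omega(X,Y,tw)=X\cdot(Y\cdot w)-Y\cdot(X\cdot w)-[X,Y]\cdot w=0.
\]
Since $D\omega=\delta\omega$ is alternating, it therefore descends to $\ff$, where it equals
\[
\delta\omega(sx,sy,sz)=\cyc\omega\bigl(sx,\,s[y,z]+t\sigma(y,z)\bigr)=C(x,y,z).
\]

It remains to recover the standard properties of $C$. By \eqref{A3} and \eqref{eq:jacobi} we have $tD\omega=0$, so $C$ is $\fa$-valued. It is closed because $p^*\delta C=\delta\delta\omega=0$. If $\omega'$ and $C'$ come from another pair $(s',\sigma')$, then \eqref{A2} shows that $\omega'-\omega$ descends to some $\xi\in\Alt^2(\ff,\fh)$. Hence $C'-C=\delta\xi$, and applying $j$ gives $C'-C=\delta(j\xi)$.
\end{proof}

\begin{remark}
This is the class used in \cite{LW}, with the same sign. Indeed, let $u:\fg\to\fh$ be linear with $tu=\id-sp$, and take $\sigma(x,y)=u[sx,sy]$. Then $v=uX$ and $w=uY$ turn \eqref{eq:omega} into
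\[
\omega(X,Y)=X\cdot uY-Y\cdot uX-[uX,uY]+u[spX,spY],
\]
which is the form $\omega_u$ by which the class is defined in \cite[\S3.1]{LW}.
\end{remark}

\subsection{Adjustments as Leibniz primitives}\label{sec:existence}

We keep $s$, $\sigma$, $C$, and $\omega$ as above.

\begin{proposition}\label{prop:equation}
The assignment $b\mapsto\omega-p^*b$ is a bijection
\[
\{b\in\Bil(\ff,\fh)\mid Db=C\}\longrightarrow\Adj(\fG),
\]
with inverse $\eta\mapsto\sigma-s^*\eta$. The adjustment $\omega-p^*b$ is adapted to $s$ if and only if $b$ is $\fa$-valued.
\end{proposition}

\begin{proof}
Since $\omega$ satisfies \eqref{A2}, a map $\eta\in\Bil(\fg,\fh)$ does so if and only if $\omega-\eta$ descends to $\ff$. This means that $\eta=\omega-p^*b$, where necessarily $b=\sigma-s^*\eta$. By Lemma~\ref{lem:omega}, $D\eta=p^*(C-Db)$, so \eqref{A1} is equivalent to $Db=C$. Since $\omega$ satisfies \eqref{A3}, the map $\eta$ does so if and only if $tb=0$.
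\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
We use Proposition~\ref{prop:equation} to replace adjustments by solutions of $Db=C$.

(2) The solutions of this linear equation, if there are any, form an affine space over the kernel of $D$. The kernel is $T(\ff,\fh)$ for $\fh$-valued $b$, and $T(\ff,\fa)$ for $\fa$-valued $b$.

(3) Write $b\in\Bil(\ff,\fa)$ as $\xi+B$, with $\xi$ alternating and $B$ symmetric. The symmetric part of $\eta=\omega-p^*b$ is $-p^*B$, so $B$ is determined by $\eta$ alone. As $C$ is alternating, Lemma~\ref{lem:D} shows that $Db=C$ holds if and only if $B$ is invariant and
\[
\delta\xi=C-\cw(B).
\]
Thus $\KL^{\mathrm{adj}}$ is well-defined, and its fibre over $B$ is the set of solutions $\xi\in\Alt^2(\ff,\fa)$ of the last equation. This set is non-empty exactly when $[\cw(B)]=[C]$, and is then an affine space over $\Alt^2_{\mathrm{cl}}(\ff,\fa)$.

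(1) By (3), conditions (ii) and (iii) are equivalent, and (ii) trivially implies (i). If $b$ is an $\fh$-valued solution, then $jb$ is an $\fa$-valued one, since $D(jb)=jC=C$. So (i) implies (ii).
\end{proof}

\subsection{Transport along butterflies}\label{sec:butterflies}

We first dispose of the choice of section.

\begin{lemma}\label{lem:section}
For any two sections $s,s'$ of $\fG$, there is a bijection $\Adj^s(\fG)\cong\Adj^{s'}(\fG)$.
\end{lemma}

\begin{proof}
Choose a linear map $\phi:\ff\to\fh$ with $t\phi=s-s'$. Adding $\phi p\circ[\cdot,\cdot]$ to $\eta$ preserves \eqref{A1} by \eqref{eq:jacobi}, and preserves \eqref{A2} because $t\fh$ is an ideal. It changes $t\eta$ by $(s-s')p\circ[\cdot,\cdot]$, and so turns \eqref{A3} for $s$ into \eqref{A3} for $s'$. Subtraction is the inverse.
\end{proof}

As in \cite[App.~A]{LW}, a \emph{weak equivalence} between $\fG_1$ and $\fG_2$ is an invertible butterfly; see also \cite{Noo}. This is a Lie algebra $\fk$ with two exact sequences of Lie algebras
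\[
0\longrightarrow\fh_2\xrightarrow{\ i_2\ }\fk\xrightarrow{\ r_1\ }\fg_1\longrightarrow0,
\qquad
0\longrightarrow\fh_1\xrightarrow{\ i_1\ }\fk\xrightarrow{\ r_2\ }\fg_2\longrightarrow0,
\]
such that $r_ni_n=t_n$ and $[K,i_nv]=i_n(r_nK\cdot v)$ for $n=1,2$, $K\in\fk$, and $v\in\fh_n$.

The two split surjections $p_nr_n:\fk\to\ff_n$ have the same kernel $i_1\fh_1+i_2\fh_2$. We use them to identify $\ff_1$ and $\ff_2$, so that they become one map $\pi:\fk\to\ff$. We choose a linear right inverse $\hat s$ of $\pi$, and obtain sections $s_n:=r_n\hat s$ of $\fG_n$. The alternating form
\[
\theta(K,L):=(\id-\hat s\pi)[K,L]
\]
satisfies $D\theta=0$ by \eqref{eq:jacobi}. Directly from the definitions, it also satisfies
\begin{align}
\theta(K,i_nv)&=i_n(r_nK\cdot v),\label{eq:theta2}\\
r_n\theta(K,L)&=(\id-s_np_n)[r_nK,r_nL].\label{eq:theta3}
\end{align}
These three identities mirror \eqref{A1}--\eqref{A3}, for both crossed modules simultaneously.

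\begin{proposition}\label{prop:butterfly}
The equation
\begin{equation}\label{eq:butterfly}
i_1\,r_1^*\eta_1+i_2\,r_2^*\eta_2=\theta
\end{equation}
defines a bijection $\eta_1\leftrightarrow\eta_2$ between $\Adj^{s_1}(\fG_1)$ and $\Adj^{s_2}(\fG_2)$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to show that for each $\eta_1\in\Adj^{s_1}(\fG_1)$ there is exactly one $\eta_2\in\Adj^{s_2}(\fG_2)$ satisfying \eqref{eq:butterfly}. Put $\zeta:=\theta-i_1\,r_1^*\eta_1$.

By \eqref{eq:theta2} and \eqref{A2} for $\eta_1$, the form $\zeta$ vanishes whenever one argument lies in $i_1\fh_1=\ker r_2$. By \eqref{eq:theta3} and \eqref{A3} for $\eta_1$, it takes values in $\ker r_1=i_2\fh_2$. Hence $\zeta=i_2\,r_2^*\eta_2$ for a unique $\eta_2\in\Bil(\fg_2,\fh_2)$.

We check the axioms for $\eta_2$, using that $i_2$ is injective and $r_2$ is surjective. From $D\theta=0$ and $D\eta_1=0$ we get $D\zeta=0$, which is \eqref{A1}. Since $r_1i_2=0$, the forms $\zeta$ and $\theta$ agree whenever one argument lies in $i_2\fh_2$, so \eqref{eq:theta2} gives \eqref{A2}. Since $r_2i_1=0$, we have $r_2\zeta=r_2\theta$, so \eqref{eq:theta3} gives \eqref{A3}.
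\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (4)]
Take $\fG_1=\fG$ and $\fG_2=\fG'$. Lemma~\ref{lem:section} and Proposition~\ref{prop:butterfly} give
\[
\Adj^s(\fG)\cong\Adj^{s_1}(\fG)\cong\Adj^{s_2}(\fG')\cong\Adj^{s'}(\fG').\qedhere
\]
\end{proof}

\begin{remark}
The butterfly identifies $a_1\in\fa_1$ with $a_2\in\fa_2$ when $i_1a_1+i_2a_2=0$. Since $\theta$ is alternating, the symmetric part of \eqref{eq:butterfly} says that $\eta_1$ and $\eta_2$ have the same image under $\KL^{\mathrm{adj}}$. The bijection of Lemma~\ref{lem:section} adds an alternating form, and so preserves $\KL^{\mathrm{adj}}$ as well. Thus we also recover the compatibility of part (4) with part (3) shown in \cite[\S4.3]{LW}.
\end{remark}

\section{A finite-dimensional example}\label{sec:example}

The only external input in this section is a theorem of Cornulier \cite[\S1]{Cor}, which we use in its dual form: there is a 12-dimensional real nilpotent Lie algebra $\ff$ with a form $B\in\Sym^2(\ff,\R)^{\ad}$ such that $[\cw(B)]\neq0$ in $H^3(\ff,\R)$. That classes of this kind come from finite-dimensional crossed modules is due to Hochschild \cite{Hoc}. We give a direct argument, using the principal construction of Wagemann \cite[\S2]{Wag}.

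\begin{proposition}
There is a finite-dimensional central crossed module $\fG$ with $\KL(\fG)\neq0$ and $\Adj(\fG)\neq\emptyset$.
\end{proposition}

\begin{proof}
Take $\ff$ and $B$ as above. In exponential coordinates, the simply connected group $F$ with Lie algebra $\ff$ has polynomial multiplication. Let $P$ be the space of polynomial functions on $F$, with $\ff$ acting by left-invariant vector fields. Left-invariant vector fields and 1-forms have polynomial coefficients, so the Chevalley--Eilenberg complex of the module $P$ is the polynomial de Rham complex of $F$. This complex is exact in positive degrees. Viewing $\R\subset P$ as the constants, we find $\sigma\in\Alt^2(\ff,P)$ with
\begin{equation}\label{eq:primitive}
\cyc\bigl(x\cdot\sigma(y,z)+\sigma(x,[y,z])\bigr)=\cw(B)(x,y,z).
\end{equation}
The right translates of a polynomial have bounded degree, and hence span a finite-dimensional submodule. So there is a finite-dimensional submodule $\fh\subset P$ containing $\R$ and all values of $\sigma$.

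By \eqref{eq:primitive}, $\sigma$ is a 2-cocycle modulo $\R$. Let $\fg=\fh/\R\oplus\ff$ be the corresponding abelian extension of $\ff$. We regard $\fh$ as an abelian Lie algebra, let $\fg$ act on it through $\ff$, and let $t:\fh\to\fh/\R\subset\fg$ be the projection. This is a central crossed module with $\fa=\R$. For the section $sx=(0,x)$ we have $[sx,sy]=s[x,y]+t\sigma(x,y)$, so \eqref{eq:primitive} says that $C=\cw(B)$. Hence $\KL(\fG)\neq0$. Since $DB=C$, Proposition~\ref{prop:equation} shows that $\omega-p^*B$ is an adapted infinitesimal adjustment.
\end{proof}

\end{document}
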